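\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\FF}{\operatorname{F}}
\newcommand{\GG}{\operatorname{G}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\mm}{\operatorname{m}}
\newcommand{\bb}{\operatorname{b}}
\newcommand{\Ord}{\mathcal{O}}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\rad}{rad}

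\title{Complete intersections and the roots of numerical semigroup polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciolan, Garc\'ia-S\'anchez and Moree conjectured that a numerical semigroup is a complete intersection whenever it is \emph{cyclotomic}, that is, whenever all roots of its semigroup polynomial are roots of unity. We prove that a numerical semigroup is a complete intersection if and only if its polynomial is a product of polynomials $\Phi_{pq}(x^d)$, with $p\ne q$ primes. We prove the conjecture, with no restriction on the embedding dimension, when the order of each root has two prime divisors or is a product of three primes, and when the polynomial has at most four irreducible factors. We also show that a numerical semigroup is cyclotomic exactly when its Ap\'ery sets satisfy a linear relation, we determine the finitely supported cyclotomic exponent sequences, and we bound the embedding dimension of every cyclotomic numerical semigroup of multiplicity $m$ by $1+4\log^2 m$. The conjecture remains open in general.
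\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a \emph{numerical semigroup}, that is, a cofinite subset of $\N=\{0,1,2,\ldots\}$ that contains $0$ and is closed under addition. We write $\GG(S)=\N\setminus S$ for its set of \emph{gaps}, $\FF(S)=\max(\Z\setminus S)$ for its \emph{Frobenius number}, $\mm(S)$ for its \emph{multiplicity} (the least positive element) and $\ee(S)$ for its \emph{embedding dimension} (the number of minimal generators). The book \cite{ns} is our general reference.

For $E\subseteq\N$ put $\HH_E(x)=\sum_{s\in E}x^s$. The \emph{semigroup polynomial} $\PP_S(x)=(1-x)\HH_S(x)$ has degree $\FF(S)+1$ and takes the value $1$ at $0$ and at $1$. It has a unique formal expansion
\[
\PP_S(x)=\prod_{j\ge1}(1-x^j)^{e_j},\qquad e_j\in\Z,
\]
and $\{e_j\}$ is the \emph{cyclotomic exponent sequence} of $S$. One calls $S$ \emph{cyclotomic} if this sequence is finitely supported or, equivalently, if
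\[
\PP_S=\prod_{k\in\Ord(S)}\Phi_k
\]
for a finite multiset $\Ord(S)$, where $\Phi_k$ is the $k$th cyclotomic polynomial. We call the members of $\Ord(S)$ the \emph{orders} of $S$. Their number, with multiplicity, is the \emph{polynomial length} $\ell(S)$.

The semigroup $S$ is a \emph{complete intersection} if it can be presented with $\ee(S)-1$ relations. Such semigroups are cyclotomic, and the main problem in the subject is the converse.

\begin{conjecture}[{\cite[Conjecture 1]{cgm}}]\label{con:main}
Every cyclotomic numerical semigroup is a complete intersection.
\end{conjecture}

In \cite{cgm} this was verified for $\FF(S)\le70$, for $\ee(S)\le3$, and when $\PP_S$ divides $x^{pqr}-1$ or $x^{p^nq}-1$, with $p,q,r$ primes. Borz\`i, Herrera-Poyatos and Moree \cite{bhm} proved it for $\ell(S)\le2$. Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree \cite{cghm} proved it when two posets attached to $S$ are forests. Recently Xing \cite{xing} and Niederdrenk \cite{nied} settled the case $\ee(S)=4$, using Bresinsky's description of the relations.

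Our approach starts from the roots of $\PP_S$ and needs no knowledge of the relations. Call a polynomial \emph{binary} if it has the form
\begin{equation}\label{eq:binary}
\Phi_{pq}(x^d)=\frac{(1-x^d)(1-x^{dpq})}{(1-x^{dp})(1-x^{dq})},\qquad p\ne q\text{ primes},\ d\ge1.
\end{equation}
The first main result recognizes complete intersections from the factors of $\PP_S$.

\begin{theorem}\label{thm:binary}
A numerical semigroup $S$ is a complete intersection if and only if $\PP_S$ is a product of binary polynomials.
\end{theorem}

The method behind this theorem gives the following cases of Conjecture~\ref{con:main}.

\begin{theorem}\label{thm:cases}
A cyclotomic numerical semigroup $S$ is a complete intersection under either of the following assumptions:
\begin{enumerate}[{\rm a)}]
\item each order of $S$ has exactly two prime divisors or is a product of three distinct primes;
\item $\ell(S)\le4$.
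\end{enumerate}
\end{theorem}

Part a) contains the two divisibility cases of \cite{cgm}. It allows arbitrarily many primes in total, and it applies to semigroups of every embedding dimension. Part b) extends the result of \cite{bhm}.

The remaining theorems concern all cyclotomic numerical semigroups. For $m\in S\setminus\{0\}$ and $s\in\Z$, let $w_m(s)$ be the least element of $S$ congruent to $s$ modulo $m$. The values of $w_m$ form the Ap\'ery set $\Ap(S;m)$, and we call $w_m$ an \emph{Ap\'ery function}.

\begin{theorem}\label{thm:apery}
A numerical semigroup $S\ne\N$ is cyclotomic if and only if its Ap\'ery functions are linearly dependent over $\Q$. In that case the only relation, up to a scalar, is
\[
\sum_{m\in S\setminus\{0\}}e_mw_m=0.
\]
\end{theorem}

We can also say exactly which finitely supported sequences occur.

\begin{theorem}\label{thm:sequences}
Let $\{c_j\}_{j\ge2}$ be a finitely supported sequence of integers, and let $T$ be the monoid generated by its support. There is a numerical semigroup $S\ne\N$ with $e_j=c_j$ for all $j\ge2$ if and only if
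\begin{enumerate}[{\rm a)}]
\item $\sum_jc_j=-1$;
\item $\sum_{j:\,k\mid j}c_j\ge0$ for every $k\ge2$;
\item $\sum_jjc_j\notin T$.
\end{enumerate}
If these conditions hold, then $S=T$.
\end{theorem}

A complete intersection satisfies $\ee(S)\le1+\log_2\mm(S)$; see \cite[Theorem 1.4]{lz}. Conjecture~\ref{con:main} predicts the same for cyclotomic numerical semigroups. So far, high embedding dimension has been shown to obstruct cyclotomicity in particular families \cite{ss,zhang}. Our last main result gives a general bound.

\begin{theorem}\label{thm:size}
Let $S$ be a cyclotomic numerical semigroup.
\begin{enumerate}[{\rm a)}]
\item We have $\ee(S)\le1+4\log^2\mm(S)$.
\item If $\FF(S)\le q\mm(S)$ for an integer $q\ge1$, then $\FF(S)<2(q^2+2q+3)^q$.
\end{enumerate}
\end{theorem}

We do not prove Conjecture~\ref{con:main} in full, and the case $\ee(S)=5$ stays open. We do show that it is equivalent to the second of the two auxiliary conjectures of \cite{cghm}, so that the first can be dropped.

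Section~\ref{sec:pre} collects the background. Theorems~\ref{thm:apery} and~\ref{thm:sequences} are proved in Section~\ref{sec:apery}. Section~\ref{sec:red} introduces two reductions and proves Theorem~\ref{thm:binary}. In Section~\ref{sec:prim} we study the semigroups to which neither reduction applies and obtain Theorem~\ref{thm:cases}. Section~\ref{sec:size} contains the proof of Theorem~\ref{thm:size}, and Section~\ref{sec:app} gives consequences for the conjecture and open questions.

\section{Preliminaries}\label{sec:pre}

The references in the headings contain the facts quoted without proof.

\subsection{Orders and exponents \cite{cgm,cghm}}
Let $\rad(k)$ be the product of the primes dividing $k$. We call $\bb(k)=k/\rad(k)$ the \emph{base} of $k$. For $k\ge2$,
\[
\Phi_k(x)=\Phi_{\rad(k)}\bigl(x^{\bb(k)}\bigr)=\prod_{j\mid k}(1-x^j)^{\mu(k/j)}.
\]
Since $\PP_S(1)=1$ and $\Phi_{p^a}(1)=p$, every $k$ with $\Phi_k\mid\PP_S$ has at least two prime divisors. If it has exactly two, then $\Phi_k$ is binary. For cyclotomic $S$ we get
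\begin{equation}\label{eq:contrib}
e_j=\sum_{k\in\Ord(S),\ j\mid k}\mu(k/j).
\end{equation}
We say that the order $k$ \emph{contributes} to $e_j$ if its term is non-zero, which means that $\bb(k)\mid j\mid k$. A cyclotomic numerical semigroup has $\sum_je_j=0$. It is also symmetric, so it has $(\FF(S)+1)/2$ elements below $\FF(S)$ when $S\neq\N$.

We rely throughout on the following result.

\begin{theorem}[{\cite[Theorem 1.1]{cghm}}]\label{thm:cghm}
If $S\ne\N$, then $e_1=1$, $e_j=0$ for every gap $j\ge2$, and $e_j=-1$ for every minimal generator $j$.
\end{theorem}

In particular, for $S\ne\N$,
\begin{equation}\label{eq:gapsum}
\sum_{j\in\GG(S)}e_j=1.
\end{equation}

\subsection{Residue classes and Ap\'ery sets \cite{ns}}
For $m\in S\setminus\{0\}$ we have
\begin{equation}\label{eq:apery}
(1-x^m)\HH_S(x)=\sum_{w\in\Ap(S;m)}x^w.
\end{equation}
Given $d\ge1$ and $0\le r<d$, put $S_{d,r}=\{j\in\N: r+dj\in S\}$. This set is cofinite, so its series is a rational function whose only pole is $1$. The set $S/d=S_{d,0}$ is a numerical semigroup.

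\begin{lemma}\label{lem:classes}
Let $n\ge2$. Then $\Phi_n(x^d)$ divides $\PP_S$ if and only if every $\HH_{S_{d,r}}$ vanishes at the primitive $n$th roots of unity.
\end{lemma}
\begin{proof}
Let $\zeta$ be such a root. At the $d$ solutions of $x^d=\zeta$, the function $\HH_S(x)$ agrees with the polynomial $\sum_{r<d}\HH_{S_{d,r}}(\zeta)x^r$. It vanishes at all of them if and only if this polynomial is zero. Since the roots of $\Phi_n(x^d)$ are simple and differ from $1$, the claim follows.
\end{proof}

\subsection{Complete intersections and gluings \cite{delorme,herzog,ns}}
The semigroup $S$ is a complete intersection exactly when the graded ring $\Q[S]=\Q[t^s:s\in S]$ is. For coprime $a,b\ge2$,
\begin{equation}\label{eq:two}
\PP_{\langle a,b\rangle}(x)=\frac{(1-x)(1-x^{ab})}{(1-x^a)(1-x^b)}=\prod_{k\mid ab,\ k\nmid a,\ k\nmid b}\Phi_k(x),
\end{equation}
a polynomial of degree $(a-1)(b-1)$. If $S_1,S_2$ are numerical semigroups, and $b\in S_1$ and $a\in S_2$ are not minimal generators, then $S=aS_1+bS_2$ is a \emph{gluing}, and
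\begin{equation}\label{eq:gluing}
\PP_S(x)=\PP_{\langle a,b\rangle}(x)\,\PP_{S_1}(x^a)\,\PP_{S_2}(x^b);
\end{equation}
see \cite{ago}. By Delorme's theorem, every complete intersection other than $\N$ is a gluing of two complete intersections.

\section{Ap\'ery functions and exponent sequences}\label{sec:apery}

In this section we prove Theorems~\ref{thm:apery} and~\ref{thm:sequences}. We also compute the Fourier expansion of the Ap\'ery functions, which is needed later.

\begin{proof}[Proof of Theorem~\ref{thm:apery}]
Let $m\in S\setminus\{0\}$. The number of $j\ge1$ with $s-jm\in S$ is $(s-w_m(s))/m$ if $s\in S$, and is zero otherwise. Hence
\[
\HH_S(x)\,\frac{mx^m}{1-x^m}=\sum_{s\in S}\bigl(s-w_m(s)\bigr)x^s.
\]
Take finitely many rational coefficients $c_m$, indexed by $S\setminus\{0\}$, and put $\gamma=\sum c_m$ and $f=\sum c_mw_m$. Then
\[
\HH_S(x)\sum_mc_m\frac{mx^m}{1-x^m}=\gamma x\HH_S'(x)-\sum_{s\in S}f(s)x^s.
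\]
By Theorem~\ref{thm:cghm}, $\HH_S=\prod_{m\in S\setminus\{0\}}(1-x^m)^{e_m}$. Taking the logarithmic derivative and substituting, we obtain
\[
\HH_S(x)\sum_{m\in S\setminus\{0\}}(c_m+\gamma e_m)\frac{mx^m}{1-x^m}=-\sum_{s\in S}f(s)x^s.
\]
As $f$ is periodic and $S$ is cofinite, the right-hand side is zero if and only if $f=0$. The lowest term of the left-hand side shows that it is zero if and only if $c_m=-\gamma e_m$ for all $m$.

A non-trivial relation therefore has $\gamma\ne0$ and is proportional to $\{e_m\}$, which is then finitely supported. Conversely, if $S$ is cyclotomic, then the choice $c_m=e_m$ has $\gamma=-1$ and gives a relation.
\end{proof}

\begin{example}
For $S=\langle4,6,9\rangle$ the relation is $w_{12}+w_{18}=w_4+w_6+w_9$. At $s=1$ it reads $13+19=9+13+10$.
\end{example}

\begin{lemma}\label{lem:fourier}
For $m\in S\setminus\{0\}$ and $s\in\Z$,
\[
w_m(s)=\sum_{\zeta^m=1,\ \zeta\ne1}\HH_S(\zeta)\,(1-\zeta^{-s}).
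\]
\end{lemma}
\begin{proof}
Apply $x\frac{d}{dx}$ to \eqref{eq:apery} and evaluate at an $m$th root of unity $\zeta\ne1$. This gives $\sum_{s=0}^{m-1}w_m(s)\zeta^s=-m\HH_S(\zeta)$. Fourier inversion now determines $w_m$ up to a constant, and $w_m(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
Put $H=\prod_{j\ge2}(1-x^j)^{c_j}$ and $f=\sum jc_j$. The rational function $H$ has degree $f$, and its order at a primitive $k$th root of unity is $\sum_{k\mid j}c_j$. Thus a) and b) say that its only pole is a simple one at $1$. If $H=\HH_S$, then this is the case. Moreover $f=\FF(S)$, and $T\subseteq S$ by Theorem~\ref{thm:cghm}, so c) holds as well.

Conversely, assume a), b) and c). Then $P=(1-x)H$ is a polynomial of degree $f+1$, and a) gives $P(x)=x^{f+1}P(1/x)$. For $s\in\Z$, the coefficient $a_s$ of $x^s$ in $H$ is the sum of the coefficients of $P$ in degrees at most $s$. The symmetry of $P$ yields
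\[
a_s+a_{f-s}=P(1)\qquad(s\in\Z).
\]
The product defining $H$ shows that $a_0=1$ and that $a_s=0$ for $s\notin T$. By c) we have $a_f=0$, so $P(1)=1$. If $s\in T$, then $f-s\notin T$, again by c), and so $a_s=1$. Hence $H=\HH_T$. Finally, $a_s=1$ for $s>f$, so $T$ is a numerical semigroup, and $1\notin T$.
\end{proof}

\begin{remark}
Condition b) defines the \emph{regular pairs} of Pizzato, Sano and Tasin \cite{pst}, who conjectured a bound for Frobenius numbers in terms of such pairs. The proof above shows that a) and b) alone imply $\FF(T)\le\sum jc_j$. The cyclotomic numerical semigroups other than $\N$ are precisely the cases of equality.
\end{remark}

\section{Binary factors and complete intersections}\label{sec:red}

We describe two situations in which a factor of $\PP_S$ reduces $S$ to semigroups with smaller Frobenius number. Neither lemma assumes that $S$ is cyclotomic. The degree comparison in the first one extends an argument of \cite[Section 3]{bhm}.

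\begin{lemma}\label{lem:peel}
Let $p\ne q$ be primes and $d\ge1$. Assume that $dp,dq\in S$ and that $\Phi_{pq}(x^d)$ divides $\PP_S$. Then $S'=S+d\N$ satisfies
\[
\PP_S(x)=\Phi_{pq}(x^d)\,\PP_{S'}(x).
\]
If $S'$ is a complete intersection, then so is $S$.
\end{lemma}
\begin{proof}
Fix $r$, and let $E$ be the translate of $S_{d,r}$ with least element $0$. It is closed under adding $p$ and $q$, so it contains $\langle p,q\rangle$. Hence $(1-x)\HH_E(x)$ is a polynomial with constant term $1$ and degree at most $(p-1)(q-1)$. By Lemma~\ref{lem:classes} it is divisible by $\Phi_{pq}=\PP_{\langle p,q\rangle}$, so the two are equal. Thus $E=\langle p,q\rangle$.

Let $B$ consist of the least element of $S$ in each class modulo $d$. We have shown that
\[
S=B+d\langle p,q\rangle\qquad\text{and}\qquad S'=B+d\N,
\]
with unique representations in both sums. The formula for $\PP_S$ follows.

These decompositions also show that $\{t^b:b\in B\}$ is a basis of $\Q[S]$ over $R=\Q[t^{dp},t^{dq}]$, and of $\Q[S']$ over $\Q[t^d]$. Let $\mathfrak m=(t^{dp},t^{dq})\subset R$. In both $\Q[S]/\mathfrak m\Q[S]$ and $\Q[S']/(t^d)$, the product $t^bt^{b'}$ is $t^{b+b'}$ if $b+b'\in B$, and is zero otherwise. So the two graded algebras are isomorphic.

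If $S'$ is a complete intersection, this algebra has a homogeneous presentation with $c$ variables and $c$ relations, for some $c$. Lifting the variables gives $\Q[S]=R[y_1,\ldots,y_c]/J$. Because $\Q[S]$ is free over $R$, the module $J/\mathfrak mJ$ is the ideal of those $c$ relations. By the graded Nakayama lemma, $J$ has $c$ generators. Since $R$ has two generators and one relation, the one-dimensional ring $\Q[S]$ has a presentation with $c+2$ variables and $c+1$ relations. It is therefore a complete intersection.
\end{proof}

The second lemma detects a gluing from roots, by way of the description of gluings through Ap\'ery sets in \cite[Theorem 9.2]{ns}.

\begin{lemma}\label{lem:split}
Let $a,b\ge2$ be coprime. Assume that $ab\in S$ and that $\PP_{\langle a,b\rangle}$ divides $\PP_S$. Then \eqref{eq:gluing} holds with $S_1=S/a$ and $S_2=S/b$. If $S_1$ and $S_2$ are complete intersections, then so is $S$.
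\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fourier} and \eqref{eq:two}, we have $w_{ab}=f+g$, where $f$ has period $a$, $g$ has period $b$, and $f(0)=g(0)=0$. For $s\in a\Z$ and $s'\in b\Z$ this gives
\[
w_{ab}(s+s')=f(s')+g(s)=w_{ab}(s')+w_{ab}(s).
\]
Thus $\Ap(S;ab)=a\Ap(S_1;b)+b\Ap(S_2;a)$, with unique representations. It follows that $S=aS_1+bS_2$ and, by \eqref{eq:apery}, that
\[
\HH_S(x)=(1-x^{ab})\HH_{S_1}(x^a)\HH_{S_2}(x^b),
\]
which is \eqref{eq:gluing}. Multiplication induces a graded surjection
\[
\bigl(\Q[aS_1]\otimes\Q[bS_2]\bigr)/(t^{ab}\otimes1-1\otimes t^{ab})\longrightarrow\Q[S].
\]
The tensor product is a domain, so both sides have the same Hilbert series, and the map is an isomorphism. The last assertion follows.
\end{proof}

It remains to find a factor to which Lemma~\ref{lem:peel} applies. Let $\chi$ be the indicator function of $\GG(S)$. For a binary polynomial \eqref{eq:binary}, the sum of the exponents at gaps is
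\begin{equation}\label{eq:square}
\chi(d)-\chi(dp)-\chi(dq)+\chi(dpq).
\end{equation}

\begin{lemma}\label{lem:square}
If \eqref{eq:square} is positive, then $dp,dq\in S$.
\end{lemma}
\begin{proof}
Divisors of gaps are gaps. So if $dpq$ is a gap, then \eqref{eq:square} is zero. Otherwise it is at most $1-\chi(dp)-\chi(dq)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Suppose that $\PP_S$ is a product of binary polynomials. We use induction on the number of factors. The empty product corresponds to $S=\N$. If $S\ne\N$, then by \eqref{eq:gapsum} the numbers \eqref{eq:square} attached to the factors add up to $1$. One of them is positive, so Lemma~\ref{lem:peel} applies to that factor by Lemma~\ref{lem:square}. The polynomial of the resulting semigroup $S'$ is the product of the other factors. Hence $S'$ is a complete intersection, and so is $S$.

For the converse, note that substituting a power of $x$ preserves binary polynomials. If $a,a',b\ge2$ and $b$ is coprime to $aa'$, then \eqref{eq:two} gives
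\[
\PP_{\langle aa',b\rangle}(x)=\PP_{\langle a,b\rangle}(x)\,\PP_{\langle a',b\rangle}(x^a).
\]
So every $\PP_{\langle a,b\rangle}$ is a product of binary polynomials. By Delorme's theorem and \eqref{eq:gluing}, the same is true for every complete intersection.
\end{proof}

\begin{example}
For $S=\langle8,12,18,25\rangle$ we have
\[
\PP_S(x)=\Phi_6(x^4)\,\Phi_6(x^6)\,\Phi_6(x^2)\,\Phi_{10}(x^5)\,\Phi_{10}(x).
\]
Removing the factors from left to right with Lemma~\ref{lem:peel} produces the chain
\[
S\subset\langle4,18,25\rangle\subset\langle4,6,25\rangle\subset\langle2,25\rangle\subset\langle2,5\rangle\subset\N.
\]
For an example of any embedding dimension, take $\langle p^n,p^{n-1}q,\ldots,q^n\rangle$ with $p\ne q$ primes. Its polynomial is $\prod_{i+j<n}\Phi_{pq}(x^{p^iq^j})$, so it satisfies the hypothesis of Theorem~\ref{thm:cases}a.
\end{example}

\section{Primitive cyclotomic numerical semigroups}\label{sec:prim}

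This section proves Theorem~\ref{thm:cases}. The plan is to show that one of the two reductions is always available in the cases concerned.

\begin{definition}
A cyclotomic numerical semigroup $S\ne\N$ is \emph{primitive} if it satisfies the hypotheses of Lemma~\ref{lem:peel} for no $p,q,d$, and those of Lemma~\ref{lem:split} for no $a,b$.
\end{definition}

\subsection{Roots that force other roots}
The next two lemmas use arguments about vanishing sums of roots of unity and mixed differences that are familiar from integer tilings; compare \cite{cm,ll}.

\begin{lemma}\label{lem:atom}
Suppose that $\Phi_k\mid\PP_S$, and put $d=\bb(k)$.
\begin{enumerate}[{\rm a)}]
\item The base $d$ is a gap.
\item If $p\mid k$ is a prime with $dp\in S$, then $\Phi_{dpt}\mid\PP_S$ for every divisor $t>1$ of $\rad(k)/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:classes}, each $\HH_{S_{d,r}}$ vanishes at the roots of unity of order $\rad(k)$. If $d\in S$, then $\HH_{S_{d,0}}=1/(1-x)$, which has no zeros. This proves a).

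For b), put $n=\rad(k)/p$, so that $n>1$. Each $S_{d,r}$ is closed under adding $p$, and therefore
\[
\HH_{S_{d,r}}(x)=\frac{x^{a_0}+\cdots+x^{a_{p-1}}}{1-x^p},\qquad a_i\equiv i\pmod p.
\]
Let $\eta$ and $\xi$ be roots of unity of orders $p$ and $n$. Then $\sum_i\xi^{a_i}\eta^i=0$. As $\Phi_p$ is irreducible over $\Q(\xi)$, all $\xi^{a_i}$ are equal, so the $a_i$ are congruent modulo $n$. Consequently $\HH_{S_{d,r}}$ vanishes at the roots of unity of order $pt$ whenever $1<t\mid n$. By Lemma~\ref{lem:classes}, $\PP_S$ is divisible by $\Phi_{pt}(x^d)$, and hence by $\Phi_{dpt}$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $k=pqr$ be a product of three distinct primes. If $pr,qr\in S$ and $\Phi_k\mid\PP_S$, then $\PP_S$ is divisible by $\Phi_{pq}(x^r)$ or by $\PP_{\langle pq,r\rangle}(x)$.
\end{lemma}
\begin{proof}
Put $w=w_k$. For a prime $t\mid k$ define $D_tf(s)=f(s+k/t)-f(s)$. For $\zeta^k=1$, this operator multiplies the function $s\mapsto\zeta^{-s}$ by a scalar, which is non-zero exactly when $t$ divides the order of $\zeta$. By Lemma~\ref{lem:fourier}, we have $D_pD_qD_rw=0$. Likewise, $D_pD_qw=0$ if and only if $\Phi_{pq}\mid\PP_S$, and similarly for the other two pairs of primes.

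Since $qr\in S$, the elements of $\Ap(S;k)$ in a given class modulo $qr$ form a progression with $p$ terms and difference $qr$. So within this class, $D_pw$ equals $qr-k$ at one residue modulo $k$, and $qr$ at all the others. Index the classes by $(y,z)\in\Z/q\Z\times\Z/r\Z$, and let $\theta(y,z)\in\Z/p\Z$ be the reduction of the exceptional residue. The equation $D_qD_r(D_pw)=0$ says that
\[
\{\theta(y,z),\theta(y',z')\}=\{\theta(y,z'),\theta(y',z)\}
\]
as multisets, for all $y,y',z,z'$.

Suppose that $\theta(\cdot,z)$ is non-constant for some $z$. For each $y$ choose $y'$ with $\theta(y',z)\ne\theta(y,z)$. The displayed equality then gives $\theta(y,z')=\theta(y,z)$ for all $z'$. So $\theta$ is independent of one of its two variables, and hence $D_pD_qw=0$ or $D_pD_rw=0$. Exchanging $p$ and $q$, we also have $D_pD_qw=0$ or $D_qD_rw=0$.

Therefore $\PP_S$ is divisible by $\Phi_{pq}\Phi_k=\Phi_{pq}(x^r)$ or by $\Phi_{pr}\Phi_{qr}\Phi_k=\PP_{\langle pq,r\rangle}$.
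\end{proof}

\begin{proposition}\label{prop:prim}
Let $S$ be primitive.
\begin{enumerate}[{\rm a)}]
\item We have $e_p=0$ for every prime $p$.
\item Some order of $S$ has at least three prime divisors and is not a product of three distinct primes.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Suppose that $e_p\ne0$. Then $p\in S$, and some order $k$ contributes to $e_p$. Its base divides $p$ and is a gap, so $k$ is squarefree. By Lemma~\ref{lem:atom}b and \eqref{eq:two}, $\PP_{\langle p,k/p\rangle}$ divides $\PP_S$. As $k\in S$, Lemma~\ref{lem:split} applies, a contradiction.

b) Put $\kappa(k)=\sum_{j\mid k}\mu(k/j)\chi(j)$. By \eqref{eq:contrib} and \eqref{eq:gapsum}, we have $\sum_{k\in\Ord(S)}\kappa(k)=1$. Choose an order $k$ with $\kappa(k)>0$. If $k$ has two prime divisors, then $\Phi_k$ is binary and $\kappa(k)$ is the number \eqref{eq:square}. Lemma~\ref{lem:peel} then applies, which is excluded.

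Suppose that $k=pqr$. If $k$ is a gap, then $\kappa(k)=0$. So $k\in S$, and
\[
0<\kappa(k)\le2-\chi(pq)-\chi(pr)-\chi(qr).
\]
At least two of $pq,pr,qr$ therefore lie in $S$, say $pr$ and $qr$. By Lemma~\ref{lem:three}, either Lemma~\ref{lem:peel} applies with $d=r$, or Lemma~\ref{lem:split} applies with $a=pq$ and $b=r$. Both are excluded.
\end{proof}

\subsection{Small polynomial length}
For an order $k$, we call the numbers $\bb(k)r$, with $r$ a prime divisor of $k$, the \emph{neighbours} of its base. The order $k$ contributes to the exponent at each of them. If such a neighbour is a gap, then another order must contribute there as well.

\begin{proposition}\label{prop:length}
A primitive semigroup $S$ has $\ell(S)\ge5$.
\end{proposition}
\begin{proof}
Assume that $\ell(S)\le4$. Since $1=e_1=\sum_{k\in\Ord(S)}\mu(k)$, the number of squarefree orders, with multiplicity, is one or three.

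\smallskip
{\sc Case 1:} there is one squarefree order $k_0$. Then $\mu(k_0)=1$. For each prime $p\mid k_0$, the equation $e_p=0$ requires an odd number of orders with base $p$. Hence $k_0=pq$, and there is exactly one order $k_1$ with base $p$ and exactly one order $k_2$ with base $q$. The same equations give $\mu(\rad(k_1))=\mu(\rad(k_2))=1$. If there is a fourth order $k_3$, then its base is composite, because a prime base $r\ne p,q$ would give $e_r\ne0$.

Suppose that $k_1$ has at least four prime divisors. If a neighbour $pr$ of its base were in $S$, then Lemma~\ref{lem:atom}b would give at least seven orders. So all of these neighbours are gaps. But $k_0$ and $k_2$ can contribute to $e_{pr}$ only if $r=q$, and $k_3$ can do so only if $\bb(k_3)=pr$. This accounts for at most two neighbours, a contradiction. So $k_1$ has two prime divisors, and the same holds for $k_2$. Each of them is a product of three primes, counted with multiplicity.

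By Proposition~\ref{prop:prim}b, the order $k_3$ exists and has at least three prime divisors. If a neighbour of its base were in $S$, then Lemma~\ref{lem:atom}b would give three distinct orders with at least four prime factors each, counted with multiplicity. This is impossible. So these neighbours are gaps, and each divides one of $k_0,k_1,k_2$. Each has at least three prime factors, counted with multiplicity, and so equals $k_1$ or $k_2$. But there are at least three of them.

\smallskip
{\sc Case 2:} there are three squarefree orders. Label them so that $\mu(k_1)=\mu(k_2)=1$ and $\mu(k_3)=-1$. Their total contribution to $e_r$, for $r$ prime, is $-v_r(k_1k_2/k_3)$, where $v_r$ is the $r$-adic valuation. The signs show that $k_1k_2\ne k_3$. By Proposition~\ref{prop:prim}a, there is a fourth order $k_4$, and its base is a prime $p$.

Only $k_4$ contributes to $e_{p^2}$, so $p^2\in S$. As $k_4$ is the only order divisible by $p^2$, Lemma~\ref{lem:atom}b forces $k_4=p^2q$ for a prime $q\ne p$. Its contribution to $e_p$ is $1$, whence
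\[
k_1k_2=pk_3.
\]
We have $\Phi_{k_4}=\Phi_{pq}(x^p)$, and Lemma~\ref{lem:peel} does not apply. So $pq$ is a gap, and $e_{pq}=0$.

If $p\mid k_3$, then $p$ divides $k_1$ and $k_2$, and $e_{pq}=v_q(k_1k_2/k_3)-1=-1$, which is false. So $p\nmid k_3$, and $k_1,k_2$ are coprime. Say $p\mid k_1$. Then $e_{pq}=0$ gives $q\mid k_1$. Moreover $k_1\ne pq$, since otherwise $\PP_{\langle p^2,q\rangle}=\Phi_{pq}\Phi_{p^2q}$ would divide $\PP_S$ and Lemma~\ref{lem:split} would apply.

Thus $k_1/p$ has three prime divisors $r_1<r_2<r_3$, and $k_2$ has two prime divisors $s<s'$. The coprime numbers $r_1s$ and $r_2s'$ divide $k_3$ and no other order. Their exponents are non-zero, so both lie in $S$. Therefore
\[
(r_1-1)(r_2-1)(r_3-1)(s-1)(s'-1)\le\deg\Phi_{k_3}\le\FF(S)+1<r_1r_2ss'.
\]
However, the left-hand side divided by $r_1r_2ss'$ is at least $6\cdot\frac12\cdot\frac23\cdot\frac45\cdot\frac67>1$ if $r_3\ge7$, and at least $4\cdot\frac12\cdot\frac23\cdot\frac67\cdot\frac{10}{11}>1$ if $r_3=5$. This contradiction completes the proof.
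\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
We use induction on $\FF(S)$, the case $S=\N$ being clear. If $S\ne\N$, then $S$ is not primitive, by Proposition~\ref{prop:prim}b or Proposition~\ref{prop:length}. So one of Lemmas~\ref{lem:peel} and~\ref{lem:split} applies.

Let $T$ be one of the semigroups $S'$, $S_1$, $S_2$ that it produces. Then $\FF(T)<\FF(S)$, and $\PP_T(x^a)$ divides $\PP_S(x)$ for some $a\ge1$. Hence $T$ is cyclotomic and $\ell(T)\le\ell(S)$. Also, if $k$ is an order of $T$, then $ak$ is an order of $S$. So $T$ inherits whichever of a) and b) holds for $S$. By induction each such $T$ is a complete intersection, and then so is $S$.
\end{proof}

\section{Embedding dimension and multiplicity}\label{sec:size}

Here we prove Theorem~\ref{thm:size}. The following lemma is a form of the Bessel inequality that Niederdrenk \cite{nied} applied to the power sums of the roots of the Hilbert numerator. We apply it to the Ap\'ery polynomial. Using the logarithm itself, in place of its derivative, removes the dependence on the Frobenius number.

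\begin{lemma}\label{lem:bessel}
Let $A$ be the minimal generating system of $S$, and let $\beta>0$. If $L(x)=\sum_{s\in S\setminus\{0\}}L_sx^s$ is holomorphic in the open unit disc and $\operatorname{Re}L<\beta/2$ there, then $\sum_{n\in A}|L_n|^2\le\beta^2$.
\end{lemma}
\begin{proof}
The function $L/(\beta-L)$ is holomorphic and bounded by $1$ in the disc. Its Taylor series is $\sum_{j\ge1}(L/\beta)^j$. A minimal generator $n$ is not a sum of two or more non-zero elements of $S$, so the coefficient of $x^n$ is $L_n/\beta$. Parseval's identity gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We may assume that $S\ne\N$. Write $m=\mm(S)$ and $F=\FF(S)$, and put
\[
W(x)=\sum_{w\in\Ap(S;m)}x^w=(1+x+\cdots+x^{m-1})\PP_S(x).
\]
This polynomial has degree $F+m$, and all its roots lie on the unit circle. So $L=\log W$, with $L(0)=0$, is holomorphic in the disc. Expanding in powers of $W-1$ shows that $L$ is supported on $S\setminus\{0\}$, with coefficient $1$ at each minimal generator other than $m$.

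Since $W$ has $m$ terms, $\operatorname{Re}L=\log|W|<\log m$. Lemma~\ref{lem:bessel}, with $\beta=2\log m$, proves a).

Next, $xL'(x)=\sum_\zeta x/(x-\zeta)$, where $\zeta$ runs over the roots of $W$ with multiplicity. Each summand has real part less than $1/2$ in the disc. Lemma~\ref{lem:bessel}, applied to $xL'$, gives
\[
(\ee(S)-1)m^2\le\sum_{n\in A\setminus\{m\}}n^2\le(F+m)^2.
\]
If $F\le qm$, it follows that $\ee(S)\le1+(q+1)^2$. Each of the $(F+1)/2$ elements of $S$ below $F$ is a sum of at most $q$ minimal generators. Hence $F+1\le2(\ee(S)+1)^q$, which proves b).
\end{proof}

\begin{corollary}
For $F\ge1$, at most $(2F+2)^{1+4\log^2(F+1)}$ cyclotomic numerical semigroups have Frobenius number $F$.
\end{corollary}
\begin{proof}
Such a semigroup has multiplicity at most $F+1$, and its minimal generators are at most $2F+1$. Theorem~\ref{thm:size}a bounds their number.
\end{proof}

\section{Consequences for the conjecture and open questions}\label{sec:app}

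Our results place several restrictions on a possible counterexample.

\begin{corollary}
Conjecture~\ref{con:main} holds if and only if there is no primitive semigroup. A counterexample with least Frobenius number has no prime minimal generator, has polynomial length at least five, and has an order $k\ge60$ with at least three prime divisors.
\end{corollary}
\begin{proof}
A complete intersection other than $\N$ is a gluing, so it satisfies the hypotheses of Lemma~\ref{lem:split} and is not primitive. On the other hand, a counterexample with least Frobenius number is primitive, by Lemmas~\ref{lem:peel} and~\ref{lem:split}. Now apply Theorem~\ref{thm:cghm} and Propositions~\ref{prop:prim} and~\ref{prop:length}.
\end{proof}

Join two factorizations of $s\in S$ into minimal generators when they have a generator in common. If the resulting graph has $\operatorname{nc}(s)\ge2$ components, then $s$ is a \emph{Betti element}. By \cite[Proposition 7.3]{cghm}, Conjecture~\ref{con:main} is equivalent to the conjunction of two statements about all cyclotomic numerical semigroups:
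\begin{enumerate}[{\rm(i)}]
\item if $e_n<0$, then $n$ is a minimal generator \cite[Conjecture 7.1]{cghm};
\item if $b$ is a Betti element, then $e_b=\operatorname{nc}(b)-1$ \cite[Conjecture 7.2]{cghm}.
\end{enumerate}

\begin{proposition}
Statement {\rm(ii)} implies {\rm(i)}, and is therefore equivalent to Conjecture~\ref{con:main}.
\end{proposition}
\begin{proof}
Suppose that $S$ is cyclotomic and that $e_n<0$, where $n$ is not a minimal generator. Then $n\in S$. For a prime $p\nmid n$, the gluing $T=pS+n\N$ has
\[
\HH_T(x)=\HH_S(x^p)\,\frac{1-x^{pn}}{1-x^n}.
\]
So $T$ is cyclotomic, and its exponent at $pn$ is $e_n+1\le0$. But $pn$ is a Betti element of this gluing; see \cite{ago}. Thus (ii) fails for $T$.
\end{proof}

By Theorem~\ref{thm:binary}, the conjecture asks for a factorization of $\PP_S$ into binary polynomials. One binary factor always exists.

\begin{proposition}
Every cyclotomic numerical semigroup $S\ne\N$ has an order with exactly two prime divisors.
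\end{proposition}
\begin{proof}
There is a constant $C$ such that, for each $j\ge1$,
\[
\int_\varepsilon^\infty\log(1-e^{-jt})\,\frac{dt}t=C-\tfrac12\log^2(j\varepsilon)+o(1)\qquad(\varepsilon\to0).
\]
If $k$ has at least three prime divisors, then $\sum_{j\mid k}\mu(k/j)\log^ij=0$ for $i=0,1,2$. Hence $\int_0^\infty\log\Phi_k(e^{-t})\,dt/t=0$. If all orders were of this kind, the corresponding integral for $\PP_S$ would vanish. This is impossible, because $0<\PP_S(x)<1$ for $0<x<1$.
\end{proof}

\subsection{Open questions}
Our method stops at orders $k$ with three prime divisors and $\bb(k)>1$. The argument of Lemma~\ref{lem:three} still works in each residue class modulo $\bb(k)$, but different classes might choose different alternatives, and we have not been able to exclude this.

\begin{question}
Does Conjecture~\ref{con:main} hold when every order of $S$ has at most three prime divisors?
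\end{question}

There is also a gap between Theorem~\ref{thm:size}a and the bound for complete intersections.

\begin{question}
Is there an absolute constant $C$ such that $\ee(S)\le1+C\log\mm(S)$ for every cyclotomic numerical semigroup $S$?
\end{question}

\end{document}
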